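\documentclass[a4paper,12pt,reqno]{amsproc}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem*{oprobs}{Open Problems}

\newcommand{\vek}[1]{\mathbf{#1}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\gauss}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\smax}{\mathrm{A}}
\newcommand{\pack}{\mathrm{P}}
\newcommand{\sdist}{\mathrm{d}_{\mathrm{s}}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gab}{Gab}

\title[Asymptotically Optimal Subspace Codes]{Asymptotically Optimal
  Subspace Codes\\of Constant Dimension\\Proportional to the Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
  For every field size $q$ and every minimum subspace distance $d$,
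  the maximum size of a subspace code of packet length $v$ and
  constant dimension $k$ is proved to be asymptotically equal to the
  packing bound, for all $k$ up to a fixed positive multiple of
  $v$. For $d=4$ this holds whenever $v-(q+3)k\to\infty$. The
  corresponding theorem of Blackburn and Etzion requires $k$ to be
  fixed. A second construction is explicit, can be decoded in
  polynomial time, and meets the packing bound up to a relative error
  exponentially small in $v/k$, uniformly in $q$ and $d$. It also
  determines the second-order term in $q$ of the maximum code size for
  all $v>3k$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $q$ be a prime power and $V$ a vector space of dimension $v$ over
$\F_q$. Two subspaces $U,U'$ of $V$ have \emph{subspace distance}
\[
  \sdist(U,U')=\dim(U)+\dim(U')-2\dim(U\cap U').
\]
Sets of subspaces with large mutual distances are the error-correcting
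codes in K\"otter and Kschischang's model of network coding
\cite{kk08}, where $v$ is the packet length. The task of finding the
largest such sets is known as the \emph{Main Problem of Subspace
  Coding}; see \cite{kurz-survey} for a survey. This paper concerns
its constant-dimension case.

\begin{definition}
  Let $2\leq\delta\leq k\leq v/2$ and $d=2\delta$. A
  \emph{$(v,M,d;k)_q$ code} is a set of $M$ subspaces of dimension $k$
  of $\F_q^v$ whose mutual distances are at least $d$. The largest
  possible $M$ is denoted by $\smax_q(v,d;k)$.
\end{definition}

Throughout we put $t=k-\delta+1$. The distance condition says that no
$t$-subspace lies in two codewords. This gives the \emph{packing
  bound}, also called the anticode bound \cite{wxs03,ev11}:
\begin{equation}
  \label{eq:pack}
  \smax_q(v,d;k)\leq\pack_q(v,d;k):=\frac{\gauss{v}{t}{q}}{\gauss{k}{t}{q}}
  =q^{(v-k)t}\prod_{i=\delta}^k\frac{1-q^{k-v-i}}{1-q^{-i}}.
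\end{equation}
Lifted maximum rank distance (LMRD) codes \cite{kk08,skk08} have
$q^{(v-k)t}$ codewords. The asymptotic form of the main problem is to
decide how much of the remaining product in \eqref{eq:pack} can be
realized. For $q=2$, $d=4$ and large $k$, LMRD codes reach the
fraction $0.577$ of the packing bound.

Many constructions enlarge LMRD codes or link smaller codes by means
of them \cite{es09,st15,gt16,hk17,ckmp23,lc23}. Their gain for large
$k$ is small. The multilevel construction reaches the fraction $0.625$
for $q=2$, $d=4$, $k=30$ and $v\to\infty$ (see \cite{be12}), and
Heinlein and Kurz \cite{hk17} proved that the known lower bounds are
always at least $0.616$ times the known upper bounds. Honold,
Kiermaier and Kurz \cite{hkk15} showed for $(v,d;k)=(6,4;3)$ that one
gains by giving up part of an LMRD code, and asked for generalizations
to larger $v$ and $k$.

When $k$ is fixed, much more is known. Blackburn and Etzion
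\cite{be12} proved by a probabilistic argument that
$\smax_q(v,d;k)/\pack_q(v,d;k)\to1$ as $v\to\infty$ with $q,d,k$
fixed. Keevash, Sah and Sawhney \cite{kss22} proved equality for all
large $v$ satisfying the divisibility conditions. Blackburn and Etzion
posed two problems: to decide what happens when $k$ grows with $v$, in
particular for $k=\lfloor\alpha v\rfloor$, and to construct codes
approaching the packing bound explicitly.\footnote{Their proof uses
  matchings in a hypergraph whose edges have size at least $q^{k-1}$,
  while the logarithm of its degree is $O(v)$. Its error term is
  useful only for $k=O(\log v)$.}

We solve the first problem for all sufficiently small $\alpha>0$.

\begin{theorem}
  \label{thm:main}
  For every prime power $q$ and every even $d\geq4$ there is a
  constant $\gamma=\gamma(q,d)$ with the following property. For each
  $\varepsilon>0$ there exists $v_0=v_0(q,d,\varepsilon)$ such that
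  \[
    \smax_q(v,d;k)\geq(1-\varepsilon)\,\pack_q(v,d;k)
  \]
  for all $k\geq d/2$ and $v\geq\gamma k+v_0$. One can take
  $\gamma(q,4)=q+3$.
\end{theorem}

The point is that $\gamma$ does not depend on $\varepsilon$. Thus for
$k=\lfloor\alpha v\rfloor$ with $0<\alpha<1/\gamma$ we have
\[
  \smax_q(v,2\delta;k)\sim q^{(v-k)(k-\delta+1)}
  \prod_{i\geq\delta}(1-q^{-i})^{-1}\qquad(v\to\infty).
\]
For binary codes of distance $4$ this covers every $\alpha<1/5$.
Geometrically, the theorem provides a set of $(k-1)$-flats of
$\PG(v-1,q)$ that covers almost all $(t-1)$-flats and none of them
twice.

Our second result solves the other problem of \cite{be12}. It holds
for all parameters.

\begin{theorem}
  \label{thm:explicit}
  Let $2\leq\delta\leq k\leq v/2$ and
  \[
    \theta=\frac{1}{(q-1)q^{\delta-1}},\qquad
    m=\left\lfloor\frac{v-k+\delta}{k+\delta}\right\rfloor.
  \]
  Construction~S of Section~\ref{ssec:S} yields a $(v,M,2\delta;k)_q$
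  code with
  \[
    M\geq(1-\theta^m)^2\,\pack_q(v,2\delta;k).
  \]
  A codeword can be recovered from any subspace at distance less than
  $\delta$ from it by a number of operations in $\F_q$ that is
  polynomial in $v$.
\end{theorem}

Since $\theta\leq1/2$, these codes are asymptotically optimal whenever
$k=o(v)$, however $q$ and $d$ vary. The method is already effective
for $v=3k+1$. By Corollary~\ref{cor:two} below, for any fixed
$\delta\leq k$ and $v>3k$,
\begin{equation}
  \label{eq:second}
  \smax_q(v,2\delta;k)=q^{(v-k)t}\bigl(1+q^{-\delta}+O(q^{-\delta-1})\bigr)
  \qquad(q\to\infty).
\end{equation}
For $q=2$, $d=4$ it reaches the fraction $0.890$ of the packing bound
when $k$ and $v-3k$ are large (Remark~\ref{rmk:rr}).
Table~\ref{tbl:small} shows three small cases. In each of them the new
code is larger than any code containing an LMRD code.\footnote{The
  third column is the bound of \cite{es13}. A codeword added to an
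  LMRD code meets its special $(v-4)$-subspace $S$ in dimension at
  least $2$. Either it lies in $S$, or it contains at least $3$ of the
  $15\cdot2^{v-6}\gauss{v-4}{2}{2}$ planes meeting $S$ in exactly a
  line. The codewords in $S$ are bounded by \eqref{eq:pack}.}

\begin{table}[htbp]
  \centering\small
  \(
  \begin{array}{c|rrrr}
    v&\text{LMRD}&\text{bound with LMRD}&\text{Corollary~\ref{cor:two}}
    &\text{packing bound}\\\hline
    13&134\,217\,728&162\,068\,663&\mathbf{163\,577\,856}&217\,970\,701\\
    14&1\,073\,741\,824&1\,297\,206\,285&\mathbf{1\,437\,073\,408}&1\,744\,510\,989\\
    15&8\,589\,934\,592&10\,380\,280\,776&\mathbf{12\,033\,097\,728}&13\,959\,069\,982
  \end{array}
  \)
  \caption{Sizes of $(v,M,4;4)_2$ codes}
  \label{tbl:small}
\end{table}

Our methods do not reach the range $2k\leq v\leq3k$. In particular they
say nothing new about $\smax_q(6,4;3)$ or about the $q$-analog of the
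Fano plane.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and
Theorem~\ref{thm:explicit} in Section~\ref{sec:explicit}. The two
proofs are independent.

\section{Preparations}\label{sec:prelim}
Vector spaces, linear maps and tensor products are over $\F_q$ unless
another field is named. Two subspaces are called \emph{disjoint} if
they intersect in $\{\vek{0}\}$. The graph of a linear map
$g\colon W\to W'$ is the subspace $G(g)=\{(x,g(x));x\in W\}$ of
$W\oplus W'$.

\subsection{Subspaces Disjoint from a Given Subspace}
Let $E$ have codimension $\kappa\geq t$ in a space of dimension
$n$. The $t$-subspaces disjoint from $E$ are the graphs of the linear
maps from $t$-subspaces of a fixed complement of $E$ into $E$. Hence
their number is
\begin{equation}
  \label{eq:disjoint}
  q^{(n-\kappa)t}\gauss{\kappa}{t}{q}.
\end{equation}
A random point lies in $E$ with probability less than
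$q^{-\kappa}$. Counting the points of $T\cap E$, we find for a
uniformly random $t$-subspace $T$ that
\begin{equation}
  \label{eq:meet}
  \Pr\bigl(T\cap E\neq\{\vek{0}\}\bigr)<\frac{q^t-1}{(q-1)q^\kappa}.
\end{equation}

\subsection{Moore Matrices and Gabidulin Codes}\label{ssec:gab}
Let $K$ be a field containing $\F_q$. If $w_1,\dots,w_n\in K$ span an
$\F_q$-space of dimension $b$, then the \emph{Moore matrix}
$\bigl(w_j^{q^i}\bigr)_{0\leq i<s,\,1\leq j\leq n}$ has rank
$\min\{s,b\}$ over $K$; see \cite[Lemma~3.51]{ln97}.

For a subspace $W$ of a finite field $K$ with $\dim(W)\geq t$, let
$\Gab(W,K)$ be the set of the $(\#K)^t$ maps
\[
  W\to K,\qquad x\mapsto a_0x+a_1x^q+\dots+a_{t-1}x^{q^{t-1}}\qquad(a_i\in K).
\]
This is the Gabidulin code \cite{delsarte78,gabidulin85}. By the
statement on Moore matrices, every linear map from a $t$-subspace of
$W$ to $K$ extends to exactly one $g\in\Gab(W,K)$. Equivalently, every
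$t$-subspace of $W\oplus K$ disjoint from the second summand lies in
exactly one of the graphs $G(g)$. For $\dim(W)=k$ these graphs form an
LMRD code. Thus, if $E$ is a subspace of dimension $r\geq k$ and
codimension $k$ of some space, there are $q^{rt}$ complements of $E$
no two of which share a $t$-subspace.

\subsection{Linkage}
The following lemma is a variant of the linkage construction
\cite{st15,gt16}. The use of subspaces $W_i$ of dimension larger than
$k$ is due to Lao and Chen \cite{lc23}. We also allow the $W_i$ to
share certain $t$-subspaces.

\begin{lemma}
  \label{lma:link}
  Let $(W_i,E_i)_{i\in I}$ be a family of pairs of subspaces
  $E_i\subseteq W_i$ of a space $V'$, with $\dim(W_i/E_i)=k$. Suppose
  that for $i\neq i'$ no $t$-subspace of $W_i\cap W_{i'}$ is disjoint
  from both $E_i$ and $E_{i'}$. Then for every $r\geq k$,
  \[
    \smax_q\bigl(\dim(V')+r,2\delta;k\bigr)\geq\sum_{i\in I}q^{(r+\dim(E_i))t}.
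  \]
\end{lemma}
\begin{proof}
  Let $S$ have dimension $r$. For each $i$ choose in $W_i\oplus S$ an
  LMRD code consisting of complements of $E_i\oplus S$. A $t$-subspace
  of one of its codewords projects along $S$ onto a $t$-subspace of
  $W_i$ disjoint from $E_i$. So it lies in no codeword chosen for an
  index $i'\neq i$.
\end{proof}

\subsection{Cyclotomic Classes}
The next fact goes back to Wilson \cite{wilson72}.

\begin{lemma}
  \label{lma:cyclo}
  For all $N,s\geq1$ there is a number $Q_0$ such that the following
  holds. Let $K$ be a finite field of order $Q\geq Q_0$ with
  $N\mid Q-1$, and let $\Omega$ be the subgroup of index $N$ of
  $K^\times$. For any distinct $a_1,\dots,a_s\in K$ and any cosets
  $C_1,\dots,C_s$ of $\Omega$ there is an element $b\in K$ with
  $b-a_j\in C_j$ for all $j$.
\end{lemma}
\begin{proof}
  Expand the indicator function of each $C_j$ in the characters of
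  $K^\times/\Omega$, multiply, and sum over $b\notin\{a_1,\dots,a_s\}$.
  By Weil's bound \cite[Th.~5.41]{ln97}, a sum
  $\sum_b\prod_j\chi_j(b-a_j)$ in which some $\chi_j$ is nontrivial
  has absolute value at most $(s-1)\sqrt{Q}+s$. Hence there are at
  least $(Q-s)N^{-s}-(s-1)\sqrt{Q}-s$ solutions $b$.
\end{proof}

\section{The Asymptotic Determination}\label{sec:main}
We first describe the plan. Let $X$ have dimension $k+c$, where $c$ is
a large constant, and let $X_0\subseteq X$ have dimension at most
$2c$. Each $c$-subspace $E$ of $X_0$ gives a pair $(X,E)$ as in
Lemma~\ref{lma:link}, and hence an LMRD code. Taken together, these
codes cover almost all $t$-subspaces equally often, but many times. To
separate them we replace $X$ by graphs of linear maps defined on $X$.

Which spaces $E$ are disjoint from a $t$-subspace $T$ of $X$ depends
only on $T\cap X_0$, for which there is a bounded number of
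possibilities. We will construct families of linear maps whose
collisions on $T$ also depend only on $T\cap X_0$. The collisions can
then be removed by Lemma~\ref{lma:cyclo}. The main difficulty is to do
this with $O(k)$ additional coordinates, where the implied constant is
independent of $c$.\footnote{Lowering the multiplicity of a design by
  attaching field coordinates is the block spreading idea of Wilson
  and Blanchard; see \cite{blanchard95}. Letting a small part of an
  object govern a construction is reminiscent of Pikhurko's Tur\'an
  systems \cite{pikhurko24}.}

In this section we write
\[
  e=\delta-1=k-t,\qquad D=c+e.
\]
For a $t$-subspace $T$ of $X$, the annihilator $T^\perp\subseteq X^*$
has dimension $D$.

\subsection{Realizable Functions}
Let $K$ be a finite extension of $\F_q$, and let $\mathcal{T}$ be a
nonempty set of $t$-subspaces of $X$.

\begin{definition}
  \label{dfn:real}
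  A function $F\colon\mathcal{T}\to K$ is \emph{realizable with $a$
    layers} if there are a $K$-subspace $\mathcal{G}$ of $\Hom(X,K^a)$
  and $K$-linear forms $\alpha,\beta$ on $\mathcal{G}$ such that for
  every $T\in\mathcal{T}$:
  \begin{enumerate}[(i)]
  \item $g\mapsto\bigl(g|_T,\alpha(g)\bigr)$ is a bijection from
    $\mathcal{G}$ to $\Hom(T,K^a)\times K$;
  \item if $g\in\mathcal{G}$ and $g|_T=0$, then $\beta(g)=F(T)\alpha(g)$.
  \end{enumerate}
\end{definition}

A $D$-tuple $(p_1,\dots,p_D)$ of linear maps $X^*\to K$ is a
\emph{frame} if, for every $T\in\mathcal{T}$, the restrictions of the
$p_i$ to $T^\perp$ form a $K$-basis of $\Hom(T^\perp,K)$. Any further
linear map $p\colon X^*\to K$ then satisfies
\begin{equation}
  \label{eq:coord}
  p=\sum_{i=1}^D\rho_i(T)\,p_i\quad\text{on }T^\perp
\end{equation}
with unique $\rho_i(T)\in K$. We call the functions
$\rho_i\colon\mathcal{T}\to K$ arising in this way \emph{coordinate
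  functions}. If $(p_1,\dots,p_D)$ is a frame, so is
$(p_1^q,\dots,p_D^q)$. Raising \eqref{eq:coord} to the $q$-th power
therefore shows that the $q$-th power of a coordinate function is
again a coordinate function.

\begin{lemma}
  \label{lma:real}
  \begin{enumerate}[(i)]
  \item Every coordinate function is realizable with one layer.
  \item If $F_1$ and $F_2$ are realizable with $a_1$ and $a_2$ layers,
    then $F_1+F_2$ and $F_1F_2$ are realizable with $a_1+a_2$
    layers. For $\mu,\nu\in K$, the function $\mu F_1+\nu$ is
    realizable with $a_1$ layers.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) It suffices to treat $\rho_D$. Extend $p$ and the $p_i$ to
  $K$-linear forms on $X^*\otimes K=\Hom(X,K)$. Restriction to $T$
  maps this space onto $\Hom(T,K)$ with kernel $T^\perp\otimes K$, and
  $p_1,\dots,p_D$ are coordinates on the kernel. Hence
  $g\mapsto(g|_T,p_1(g),\dots,p_D(g))$ is a bijection onto
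  $\Hom(T,K)\times K^D$. In view of \eqref{eq:coord} we can take
  \[
    \mathcal{G}=\{g;\ p_1(g)=\dots=p_{D-1}(g)=0\},\qquad
    \alpha=p_D,\qquad\beta=p.
  \]

  (ii) Let $(\mathcal{G}_j,\alpha_j,\beta_j)$ realize $F_j$. For the
  sum, let $\mathcal{G}$ consist of the pairs
  $(g_1,g_2)\in\mathcal{G}_1\times\mathcal{G}_2$ with
  $\alpha_2(g_2)=\alpha_1(g_1)$, and put $\alpha=\alpha_1$,
  $\beta=\beta_1+\beta_2$. For the product, take the pairs with
  $\alpha_2(g_2)=\beta_1(g_1)$, and put $\alpha=\alpha_1$,
  $\beta=\beta_2$. In both cases, prescribed values of $g_1|_T$ and
  $\alpha$ determine a unique $g_1$. This fixes $\alpha_2(g_2)$, and a
  prescribed value of $g_2|_T$ then determines a unique $g_2$. This is
  condition~(i) of Definition~\ref{dfn:real}, and condition~(ii) is
  immediate. For the last assertion replace $\beta_1$ by
  $\mu\beta_1+\nu\alpha_1$.\footnote{These are the parallel and series
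    connections of linear systems, which also underlie Valiant's
    simulation of formulas by determinants \cite{valiant79}.}
\end{proof}

So a fixed polynomial in coordinate functions is realizable with a
number of layers that depends only on the polynomial.

\subsection{An Identity for a Dickson Invariant}
For indeterminates $w_1,\dots,w_n$ define
$f_n\in\F_q[w_1,\dots,w_n]$ by
\begin{equation}
  \label{eq:dickson}
  \prod_{\vek{x}\in\F_q^n}(Y-x_1w_1-\dots-x_nw_n)
  =Y^{q^n}-f_n(w_1,\dots,w_n)\,Y^{q^{n-1}}+\cdots.
\end{equation}
Only the powers $Y^{q^i}$ occur on the right \cite[Th.~3.52]{ln97},
and $f_n$ is one of Dickson's invariants \cite{dickson11}. We will
show that $f_{c+e}$ can be written as a polynomial in a few
coordinates, and that this polynomial does not depend on $c$.

For a matrix or vector $\mat{B}$, let $\mat{B}^{(q)}$ denote its
entrywise $q$-th power. Given an $e\times e$ matrix $\mat{A}$, we
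write $\tau\vek{u}=\mat{A}\vek{u}^{(q)}$ for column vectors $\vek{u}$
of length $e$.

\begin{lemma}
  \label{lma:poly}
  There is a polynomial $\Pi$ over $\F_q$ in the entries of $\mat{A}$
  and $\vek{u}$ such that
  \begin{equation}
    \label{eq:Pi}
    \det(\vek{u},\dots,\tau^{e-2}\vek{u},\tau^e\vek{u})
    =\Pi(\mat{A},\vek{u})\,
    \det(\vek{u},\dots,\tau^{e-2}\vek{u},\tau^{e-1}\vek{u}).
  \end{equation}
  For $e=1$ we have $\Pi(A,u)=Au^{q-1}$.
\end{lemma}
\begin{proof}
  For $e=1$ the equation reads $Au^q=\Pi\cdot u$. In general, let the
  entries of $\vek{u}$ and of an $e\times e$ matrix $\mat{\Phi}$ be
  independent indeterminates. Put
  $\mat{A}=\mat{\Phi}^{-1}\mat{\Phi}^{(q)}$ and
  $R=\F_q[\mat{A},\vek{u}]$. The equation
  $\mat{\Phi}^{(q)}=\mat{\Phi}\mat{A}$ expresses the $q$-th power of
  each entry of $\mat{\Phi}$ as an $R$-linear form in these entries,
  so $R[\mat{\Phi}]$ is a finitely generated $R$-module. Comparing
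  transcendence degrees shows that the $e^2+e$ entries of $\mat{A}$
  and $\vek{u}$ are algebraically independent. Thus $R$ is a
  polynomial ring, and in particular integrally closed.

  The vector $\vek{w}=\mat{\Phi}\vek{u}$ satisfies
  $\mat{\Phi}\,\tau^s\vek{u}=\vek{w}^{(q^s)}$ for all $s\geq0$. Its
  entries are linearly independent over $\F_q$, so the determinant on
  the right of \eqref{eq:Pi} is nonzero. They are also roots of
  \eqref{eq:dickson} with $n=e$, so the quotient of the two
  determinants is $f_e(\vek{w})\in R[\mat{\Phi}]$. This quotient is
  integral over $R$ and lies in the field of fractions of $R$. Hence
  it lies in $R$.
\end{proof}

\begin{lemma}
  \label{lma:identity}
  Let $c\geq1$, let $M$ be a space with basis $\xi_1,\dots,\xi_D$, and
  let $K$ be any field containing $\F_q$. Let
  $y,z_1,\dots,z_e\in\Hom(M,K)$, put $y_i=y^{q^i}$, and suppose that
  \[
    y_0,\dots,y_{c-1},z_1,\dots,z_e
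  \]
  is a $K$-basis of $\Hom(M,K)$. For $p\in\Hom(M,K)$ let $b(p)$ be its
  coordinate at $y_{c-1}$, and let $\overline{p}\in K^e$ be the column
  of its coordinates at $z_1,\dots,z_e$. Put
  \[
    b=b(y_c),\qquad\vek{u}=\overline{y_c},\qquad
    \mat{A}=\bigl(\overline{z_1^q}\,\big|\cdots\big|\,\overline{z_e^q}\bigr).
  \]
  Then
  \begin{equation}
    \label{eq:identity}
    f_D\bigl(y(\xi_1),\dots,y(\xi_D)\bigr)=b^{q^e}+\Pi(\mat{A},\vek{u}).
  \end{equation}
\end{lemma}
\begin{proof}
  By Cramer's rule, both sides are rational functions of the values
  $y(\xi_i)$ and $z_j(\xi_i)$, and their denominators are powers of
  the determinant of the given basis. It is therefore enough to prove
  \eqref{eq:identity} when these values are independent
  indeterminates. Then $y_0,\dots,y_{D-1}$ are linearly independent,
  and so are $\overline{y_c},\dots,\overline{y_{c+e-1}}$.

  Raising the basis expansion of $p$ to the $q$-th power gives
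  \[
    \overline{p^q}=\tau\overline{p}+b(p)^q\,\vek{u}.
  \]
  Let $Z_s$ be the span of $\vek{u},\dots,\tau^{s}\vek{u}$, with
  $Z_{-1}=\{\vek{0}\}$. Induction yields
  \[
    \overline{y_{c+s}}\equiv\tau^s\vek{u}+b^{q^s}\tau^{s-1}\vek{u}
    \pmod{Z_{s-2}}\qquad(s\geq1).
  \]
  In particular $\overline{y_c},\dots,\overline{y_{c+s}}$ span $Z_s$,
  and $\vek{u},\dots,\tau^{e-1}\vek{u}$ are linearly independent.

  Let $f$ be the left side of \eqref{eq:identity}. By
  \eqref{eq:dickson}, $y_D-fy_{D-1}$ is a linear combination of
  $y_0,\dots,y_{D-2}$. Taking the coordinates at $z_1,\dots,z_e$, we get
  \[
    \tau^e\vek{u}\equiv(f-b^{q^e})\,\tau^{e-1}\vek{u}\pmod{Z_{e-2}}.
  \]
  Comparison with \eqref{eq:Pi} gives $f-b^{q^e}=\Pi(\mat{A},\vek{u})$.
\end{proof}

The entries of $b$, $\vek{u}$ and $\mat{A}$ depend on the $z_j$, but
this dependence cancels in \eqref{eq:identity}. It is essential below
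that the identity also holds when $y$ is not injective.

\subsection{Recognizing an Intersection}
Let $a=a(q,\delta)$ be $1$ plus the sum of the degrees of the
monomials of $\Pi$. Thus $a(q,2)=q+1$. For $c\geq\delta$ and
$k\geq\delta$, put $k_0=\min\{k,c\}$. Fix a subspace $X_0$ of
dimension $c+k_0$ in the $(k+c)$-dimensional space $X$, and let
\[
  \mathcal{T}=\{T\subseteq X;\ \dim(T)=t,\ \dim(T\cap X_0)\leq k_0\}.
\]

\begin{lemma}
  \label{lma:crucial}
  Let $\ell$ be sufficiently large in terms of $q$, $\delta$ and
  $c$. Let $K=\F_{q^n}$, where $\ell\mid n$ and
  $n\geq e(k+\ell)+2c\ell$. Then there is a function
  $F\colon\mathcal{T}\to K$, realizable with $a$ layers, such that
  \[
    F(T)=F(T')\iff T\cap X_0=T'\cap X_0.
  \]
\end{lemma}
\begin{proof}
  Put $L=\F_{q^\ell}\subseteq K$.

  \emph{Step 1: the function.} Regard the elements of $X_0^*$ as
  linear forms in a polynomial ring over $\F_q$ in $c+k_0$
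  variables. For a subspace $B$ of $X_0^*$ with $\dim(B)\leq D$, define
  a polynomial $f_B$ in this ring by
  \begin{equation}
    \label{eq:fB}
    \prod_{\xi\in B}(Y-\xi)^{q^{D-\dim(B)}}=Y^{q^D}-f_B\,Y^{q^{D-1}}+\cdots.
  \end{equation}
  The $f_B$ are pairwise distinct. Indeed, if $B'\not\subseteq B$,
  evaluate at a vector of $X_0$ annihilated by $B$ but not by
  $B'$. Then \eqref{eq:fB} becomes $Y^{q^D}$ for $B$ and
  $(Y^q-Y)^{q^{D-1}}$ for $B'$, so $f_B$ takes the value $0$ and
  $f_{B'}$ the value $1$.

  The product of all nonzero elements of $X_0^*$ and all differences
  $f_B-f_{B'}$ with $B\neq B'$ is thus a nonzero polynomial. Its
  degree is bounded in terms of $q,\delta,c$, because $k_0\leq c$. For
  large $\ell$ it is nonzero at some point of $L^{c+k_0}$. Evaluation
  at this point is an injective linear map $X_0^*\to L$, and the $f_B$
  take distinct values there.

  Let $y\colon X^*\to L$ be restriction to $X_0$ followed by this
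  map. For $T\in\mathcal{T}$ and a basis $\xi_1,\dots,\xi_D$ of
  $T^\perp$ put
  \[
    F(T)=f_D\bigl(y(\xi_1),\dots,y(\xi_D)\bigr).
  \]
  This is the value of $f_B$, where $B$ is the image of $T^\perp$ in
  $X_0^*$. Since $B$ is the annihilator of $T\cap X_0$, the stated
  equivalence follows. Note also that $\dim(B)\geq c$.

  \emph{Step 2: a frame.} Write $X^*=H\oplus H_0$ with $H=X_0^\perp$,
  so that $\dim(H)\leq k$ and $\dim(H_0)\leq2c$. Embed $H$ in an
  extension field $K_0$ of $L$ with $k\leq[K_0:\F_q]\leq k+\ell$.
  Define an $L$-linear map
  $\zeta\colon X^*\otimes L\to K_0^e\oplus(H_0\otimes L)$ by
  \[
    (h+h_0)\otimes1\mapsto\bigl(h,h^q,\dots,h^{q^{e-1}};\,h_0\otimes1\bigr)
    \qquad(h\in H,\ h_0\in H_0).
  \]
  By the assumption on $n$ we may regard the target of $\zeta$ as an
  $L$-subspace of $K$. For $1\leq j\leq e$ let $z_j$ be the $L$-linear
  map $\xi\mapsto\zeta(\xi)^{q^{\ell(j-1)}}$. Put $y_i=y^{q^i}$ on
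  $X^*$, and extend $y_i$ $L$-linearly to $X^*\otimes L$. We claim that
  the restrictions of $y_0,\dots,y_{c-1},z_1,\dots,z_e$ to $X^*$ form
  a frame.

  Let $T\in\mathcal{T}$. As $y(T^\perp)$ has dimension at least $c$,
  the forms $y_0,\dots,y_{c-1}$ are linearly independent on
  $T^\perp\otimes L$. Their common kernel $Z$ in this space has
  dimension $e$ over $L$.

  Next, $\zeta$ is injective on $T^\perp\otimes L$. Its kernel there
  lies in $(T^\perp\cap H)\otimes L$, and
  $\dim(T^\perp\cap H)=D-\dim(B)\leq e$. By the statement on Moore
  matrices, the images of a basis of $T^\perp\cap H$ in $K_0^e$ are
  linearly independent over $K_0$, hence over $L$. So the kernel is
  zero.

  Now evaluate the $D$ maps on an $L$-basis of $T^\perp\otimes L$
  whose last $e$ vectors span $Z$. The resulting matrix is block
  triangular. Its first diagonal block is nonsingular by the
  definition of $Z$. The second is a Moore matrix for the extension
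  $K/L$, formed from $e$ elements that are linearly independent over
  $L$, so it is nonsingular too. This proves the claim.

  \emph{Step 3: realizability.} Apply Lemma~\ref{lma:identity} with
  $M=T^\perp$. It gives
  \[
    F(T)=b(T)^{q^e}+\Pi\bigl(\mat{A}(T),\vek{u}(T)\bigr),
  \]
  where $b^{q^e}$ and all entries of $\mat{A}$ and $\vek{u}$ are
  coordinate functions. By Lemma~\ref{lma:real}, $F$ is realizable
  with $a$ layers.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}
We show that
\[
  \gamma=ae+2
\]
has the required property. For $d=4$ this is $q+3$. We may assume
$\varepsilon<1$.

\emph{Choice of the parameters.} Choose $c\geq\delta$ with
$q^{-c}\leq\varepsilon/4$, and let $s$ be the total number of
subspaces of $\F_q^{2c}$. Choose $\ell$ so large that
Lemma~\ref{lma:crucial} applies and that $N=q^\ell-1$ satisfies
$s/N\leq\varepsilon/4$. Let $Q_0$ be large enough for
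Lemma~\ref{lma:cyclo} with this $N$ and at most $s$ elements
$a_j$. None of these numbers depends on $k$.

Given $k$, let $n$ be the least multiple of $\ell$ with
$n\geq e(k+\ell)+2c\ell$ and $q^n\geq Q_0$. Then $n\leq ek+n_0$ for
some $n_0$ independent of $k$. Put $v_0=c+an_0$. For
$v\geq\gamma k+v_0$ we have
\[
  r:=v-(k+c)-an\geq k.
\]

Let $K=\F_{q^n}$, let $F$ be as in Lemma~\ref{lma:crucial}, and let
$(\mathcal{G},\alpha,\beta)$ realize $F$ with $a$ layers. By
Definition~\ref{dfn:real}(i), $\mathcal{G}$ has dimension $at+1$ over
$K$ and $\alpha\neq0$. Call $T\cap X_0$ the \emph{type} of
$T\in\mathcal{T}$, and write $F(T_0)$ for the value of $F$ on the
subspaces of type $T_0$. Every type has dimension at least
$t_0:=k_0-e\geq1$, and every $t_0$-subspace of $X_0$ is a type. So $F$
is not constant. By Definition~\ref{dfn:real}, $\beta$ is then not a
multiple of $\alpha$. Hence $(\alpha,\beta)$ takes each value in $K^2$
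exactly $q^{n(at-1)}$ times.

\emph{Separation of the LMRD codes.} Let $J$ be the set of
$c$-subspaces of $X_0$, and let $\lambda\leq s$ be the number of those
disjoint from a fixed $t_0$-subspace. Put
$\mu=\lfloor N/\lambda\rfloor$, and let $(E_i)_{i\in I}$ list each
member of $J$ exactly $\mu$ times. For a type $T_0$, the set
\[
  I(T_0)=\bigl\{i\in I;\ E_i\cap T_0=\{\vek{0}\}\bigr\}
\]
has at most $\mu\lambda\leq N$ elements. Let $\Omega$ be the subgroup
of index $N$ of $K^\times$. For each type $T_0$, assign pairwise
distinct cosets $C(i,T_0)$ of $\Omega$ to the indices $i\in I(T_0)$.

There are at most $s$ types, and $F$ takes distinct values on them. By
Lemma~\ref{lma:cyclo} there is, for each $i\in I$, an element
$b_i\in K$ such that
\begin{equation}
  \label{eq:cosets}
  b_i-F(T_0)\in C(i,T_0)\quad\text{for all types $T_0$ with }i\in I(T_0).
\end{equation}
Put
\[
  \mathcal{G}_i=\bigl\{g\in\mathcal{G};\ \alpha(g)\in\Omega,\
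  \beta(g)=b_i\alpha(g)\bigr\},
\]
so that $\#\mathcal{G}_i=(1-q^{-n})q^{nat}/N$. We claim that the pairs
\[
  \bigl(G(g),\,G(g|_{E_i})\bigr),\qquad i\in I,\ g\in\mathcal{G}_i,
\]
satisfy the hypothesis of Lemma~\ref{lma:link} in $V'=X\oplus K^a$.

Suppose that a $t$-subspace lies in $G(g)$ and $G(g')$ and is disjoint
from $G(g|_{E_i})$ and $G(g'|_{E_{i'}})$, where $g\in\mathcal{G}_i$
and $g'\in\mathcal{G}_{i'}$. Its projection $T$ to $X$ is a
$t$-subspace disjoint from $E_i$ and $E_{i'}$, and $g|_T=g'|_T$. Since
$T_0=T\cap X_0$ is disjoint from the $c$-subspace $E_i$ of $X_0$, we
have $T\in\mathcal{T}$. Moreover $i,i'\in I(T_0)$. Applying
Definition~\ref{dfn:real}(ii) to $g-g'$ gives
\[
  \alpha(g)\bigl(b_i-F(T_0)\bigr)=\alpha(g')\bigl(b_{i'}-F(T_0)\bigr).
\]
By \eqref{eq:cosets}, the two sides lie in $C(i,T_0)$ and
$C(i',T_0)$. Hence $i=i'$, and then $\alpha(g)=\alpha(g')$. Now
Definition~\ref{dfn:real}(i) gives $g=g'$. This proves the claim.

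\emph{The number of codewords.} Since $r+c+an=v-k$,
Lemma~\ref{lma:link} yields
\[
  \smax_q(v,d;k)\geq\frac{\mu\lambda}{N}\,(1-q^{-n})\,
  \frac{\#J}{\lambda}\,q^{(v-k)t}.
\]
The first two factors are each at least $1-\varepsilon/4$. The
quotient $\lambda/\#J$ is the probability that a random $c$-subspace
and a random $t_0$-subspace of $X_0$ are disjoint. By
\eqref{eq:disjoint} with $t_0$ in place of $t$,
\[
  \frac{\#J}{\lambda}
  =\frac{\gauss{c+k_0}{t_0}{q}}{q^{ct_0}\gauss{k_0}{t_0}{q}}
  =\prod_{i=\delta}^{k_0}\frac{1-q^{-c-i}}{1-q^{-i}}.
\]
Together with \eqref{eq:pack} this gives
\[
  \frac{\smax_q(v,d;k)}{\pack_q(v,d;k)}\geq
  \Bigl(1-\frac{\varepsilon}{4}\Bigr)^2\,
  \prod_{i=\delta}^{k_0}(1-q^{-c-i})\prod_{i=k_0+1}^{k}(1-q^{-i}).
\]
The last product is empty unless $k_0=c$. So each of the two products
is at least $1-\sum_{i>c}q^{-i}\geq1-\varepsilon/4$, and the right
side is at least $1-\varepsilon$. This proves
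Theorem~\ref{thm:main}.\qed

\begin{remark}
  The polynomial $\Pi$ has degree $q^e$ in $e(e+1)$ variables. Hence
  $\gamma(q,d)\leq q^{O(d^3)}$.
\end{remark}

\section{Explicit Constructions}\label{sec:explicit}
The codes of this section are built from Gabidulin codes alone. We
intersect the members of a lifted Gabidulin code of dimension larger
than $k$ with a subspace. Most $t$-subspaces then lie in a section of
dimension exactly $k$. The larger sections are kept and are cut again
in the next round.\footnote{Restricting the blocks of an algebraic
  design to a subset is a familiar device for set systems; compare the
  induced coverings of \cite{gkps96}.}

\subsection{Sections of Lifted Gabidulin Codes}
Let $W$ and $S$ be spaces with $\dim(W)=k+j$ and $\dim(S)=r\geq k$,
where $j\geq0$. Regard both as subspaces of $K=\F_{q^{r+j}}$. For
$g\in\Gab(W,K)$ define the \emph{section}
\[
  W_g=\bigl\{(x,g(x));\ x\in W,\ g(x)\in S\bigr\}\subseteq W\oplus S.
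\]

\begin{lemma}
  \label{lma:sections}
  \begin{enumerate}[(i)]
  \item Each $W_g$ is disjoint from the summand $S$ and satisfies
    $k\leq\dim(W_g)\leq k+j$. Every $t$-subspace of $W\oplus S$
    disjoint from $S$ lies in $W_g$ for exactly one $g$.
  \item Among these $t$-subspaces, the proportion lying in a section
    of dimension larger than $k$ is less than $\theta$.
  \item If $j\leq t$, the proportion of $g$ with $\dim(W_g)=k+i$ equals
    the proportion of matrices of rank $j-i$ in $\F_q^{(k+j)\times j}$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) The section $W_g$ is the graph of $g$ on the kernel of the
  induced map $\psi_g\colon W\to K/S$, and $\dim(K/S)=j$. The second
  assertion is the extension property of Section~\ref{ssec:gab}.

  (ii) Let $\varphi$ be the proportion in question, and let
  $n_t=q^{rt}\gauss{k+j}{t}{q}$ be the number of $t$-subspaces
  disjoint from $S$. A section of dimension $k$ contains
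  $\gauss{k}{t}{q}$ of them, and a larger section at least
  $\gauss{k+1}{t}{q}\geq q^t\gauss{k}{t}{q}$. There are $q^{(r+j)t}$
  sections, so
  \[
    q^{(r+j)t}\gauss{k}{t}{q}\leq(1-\varphi)n_t+q^{-t}\varphi\,n_t.
  \]
  By \eqref{eq:disjoint}, the left side divided by $n_t$ is the
  probability that a random $t$-subspace of $W$ is disjoint from a
  fixed subspace of codimension $k$. Now \eqref{eq:meet} gives
  \[
    (1-q^{-t})\,\varphi<\frac{q^t-1}{(q-1)q^k},
    \qquad\text{that is,}\qquad\varphi<\frac{q^{t-k}}{q-1}=\theta.
  \]

  (iii) It suffices to show that the linear map $g\mapsto\psi_g$ is
  onto $\Hom(W,K/S)$. Let $b_1,\dots,b_j$ be a basis of the orthogonal
  space of $S$ under the trace form of $K/\F_q$. For
  $g(x)=\sum_ia_ix^{q^i}$ we have
  \[
    \mathrm{Tr}\bigl(b_sg(x)\bigr)=\mathrm{Tr}(c_sx),\qquad\text{where }
    c_s=\sum_{i=0}^{t-1}a_i^{q^{-i}}b_s^{q^{-i}}.
  \]
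  The $t\times j$ matrix $\bigl(b_s^{q^{-i}}\bigr)$ is a Moore matrix
  with its rows reversed, and has rank $j$. Hence $(c_1,\dots,c_j)$
  takes every value in $K^j$.
\end{proof}

One round followed by linkage already gives large codes.

\begin{corollary}
  \label{cor:two}
  Let $0\leq c\leq t$ and $v\geq3k+c$. Let $p_i$ be the proportion of
  matrices of rank $c-i$ in $\F_q^{(k+c)\times c}$. Then
  \[
    \smax_q(v,2\delta;k)\geq q^{(v-k)t}\sum_{i=0}^cp_i\,q^{it}.
  \]
  In particular,
  $\smax_q(v,2\delta;k)\geq q^{(v-k)t}(1+q^{-\delta}-q^{-k-1})$ for all
  $v>3k$.
\end{corollary}
\begin{proof}
  Take $j=c$ and $r=k$ in Lemma~\ref{lma:sections}. This gives
  $p_iq^{(k+c)t}$ sections of dimension $k+i$ in a space of dimension
  $2k+c$, no two of which share a $t$-subspace. Choose any subspace of
  codimension $k$ in each section, and apply Lemma~\ref{lma:link} with
  $r=v-2k-c$. The last assertion is the case $c=1$, where
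  $p_1=q^{-k-1}$.
\end{proof}

The corollary and \eqref{eq:pack} imply \eqref{eq:second}. The entries
of Table~\ref{tbl:small} are the cases $c=1,2,3$, for which the sum
equals $39/2^5$, $5482/2^{12}$ and $2937768/2^{21}$.

\begin{remark}
  \label{rmk:rr}
  Let $d=4$, let $k$ and $v-3k$ tend to infinity, and take
  $c=\min\{t,v-3k\}$. For fixed $i$,
  \[
    p_iq^{it}=\gauss{c}{i}{q}q^{-i(c+1)}\prod_{s=k+i+1}^{k+c}(1-q^{-s})
    \longrightarrow\frac{q^{-i(i+1)}}{(1-q^{-1})\cdots(1-q^{-i})}.
  \]
  By the second Rogers--Ramanujan identity, the sum of these limits is
  the product of $(1-q^{-i})^{-1}$ over all positive
  $i\equiv\pm2\pmod5$. Hence
  \[
    \liminf\frac{\smax_q(v,4;k)}{\pack_q(v,4;k)}\geq
    \prod_{\substack{i\geq4\\i\not\equiv\pm2\ (\mathrm{mod}\ 5)}}(1-q^{-i}),
  \]
  which is $0.8908\ldots$ for $q=2$.
\end{remark}

\subsection{Construction~S and the Proof of
  Theorem~\ref{thm:explicit}}\label{ssec:S}
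Put $c=\delta(m-1)$. By the definition of $m$ we have $m\geq1$ and
$v-k-c\geq mk$. So we can write
\[
  V=X\oplus S_1\oplus\dots\oplus S_m,\qquad
  \dim(X)=k+c,\quad\dim(S_i)=r_i\geq k.
\]
For $1\leq i\leq m$ and $0\leq j\leq c$, fix a basis of
$K_{ij}=\F_{q^{r_i+j}}$ and identify $S_i$ with the span of its first
$r_i$ elements. Embed each $(k+j)$-subspace of $X=\F_q^{k+c}$ in
$K_{ij}$ by sending the rows of its reduced row echelon form to the
first $k+j$ basis elements.

\medskip\noindent\textbf{Construction~S.} Start with $X^{(0)}=X$. For
$i=1,\dots,m$, let $j=\dim(X^{(i-1)})-k$, choose any
$g_i\in\Gab(X^{(i-1)},K_{ij})$, and put
\[
  X^{(i)}=\bigl\{x\in X^{(i-1)};\ g_i(x)\in S_i\bigr\}.
\]
Write
\[
  U(g_1,\dots,g_i)=\bigl\{(x,g_1(x),\dots,g_i(x));\ x\in X^{(i)}\bigr\}.
\]
The code $\mathcal{C}$ consists of all spaces $U(g_1,\dots,g_m)$ of
dimension $k$.

\medskip
\emph{Minimum distance.} Fix $g_1,\dots,g_{i-1}$ and identify
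$W=U(g_1,\dots,g_{i-1})$ with $X^{(i-1)}$. As $g_i$ varies, the spaces
$U(g_1,\dots,g_i)$ are the sections in $W\oplus S_i$. By
Lemma~\ref{lma:sections}(i) and induction on $i$, every $t$-subspace
of $X\oplus S_1\oplus\dots\oplus S_i$ disjoint from
$S_1\oplus\dots\oplus S_i$ lies in $U(g_1,\dots,g_i)$ for exactly one
sequence $(g_1,\dots,g_i)$. These spaces contain no other
$t$-subspaces. Hence no two codewords share a $t$-subspace.

\emph{Size.} Let $T$ be a uniformly random $t$-subspace of $V$. By
\eqref{eq:meet}, it meets $S_1\oplus\dots\oplus S_m$ with probability
less than $\theta q^{-c}$. This is at most $\theta^m$, because
$q^{-\delta}\leq\theta$.

Condition on $T$ being disjoint from this subspace, and let
$(g_1,\dots,g_m)$ be the sequence belonging to $T$. Given
$g_1,\dots,g_{i-1}$, the projection of $T$ to
$X\oplus S_1\oplus\dots\oplus S_i$ is uniformly distributed on the
$t$-subspaces of $U(g_1,\dots,g_{i-1})\oplus S_i$ disjoint from $S_i$,
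since all of these have the same number of lifts to $V$. If
$\dim(X^{(i-1)})=k$, then also $\dim(X^{(i)})=k$. Otherwise
$\dim(X^{(i)})>k$ has conditional probability less than $\theta$, by
Lemma~\ref{lma:sections}(ii). So $\dim(X^{(m)})>k$ has probability at
most $\theta^m$.

Altogether, $\mathcal{C}$ covers at least
$(1-\theta^m)^2\gauss{v}{t}{q}$ subspaces of dimension $t$. Division
by $\gauss{k}{t}{q}$ gives the bound on its size.

\emph{Decoding.} We use the algorithm of \cite[Sect.~V]{kk08}. Given a
subspace $Y'\subseteq W\oplus K$ with
$\sdist\bigl(Y',G(g)\bigr)\leq\dim(W)-t$ for some $g\in\Gab(W,K)$, it
finds $g$ with a number of operations polynomial in $[K:\F_q]$.

Let $U=U(g_1,\dots,g_m)\in\mathcal{C}$, and let $Y\subseteq V$ satisfy
$\sdist(Y,U)\leq\delta-1$. Suppose that $g_1,\dots,g_{i-1}$ have been
found, so that $X^{(i-1)}$ and its dimension $k+j$ are known. Take the
vectors of $Y$ whose $X$-component lies in $X^{(i-1)}$, and let $Y_i$
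be their projection to
$X^{(i-1)}\oplus S_i\subseteq X^{(i-1)}\oplus K_{ij}$. This projection
maps $Y\cap U$ injectively into $Y_i\cap G(g_i)$. Therefore
\begin{align*}
  \sdist\bigl(Y_i,G(g_i)\bigr)
  &\leq\dim(Y)+k+j-2\dim(Y\cap U)\\
  &=\sdist(Y,U)+j\leq(k+j)-t,
\end{align*}
and the algorithm recovers $g_i$ from $Y_i$. After $m$ rounds $U$ is
known. All fields used have degree at most $v$ over $\F_q$, so the
total number of operations is polynomial in $v$. This proves
Theorem~\ref{thm:explicit}.\qed

\section{Conclusion}\label{sec:concl}
For fixed $q$ and $d$, the constant-dimension main problem is now
solved asymptotically for a positive proportion of all dimensions
$k$. The following questions remain.

\begin{oprobs}
  \begin{enumerate}
  \item Decide whether $\smax_q(2k,4;k)/\pack_q(2k,4;k)$ tends to $1$
    as $k\to\infty$. Both of our constructions need two blocks of at
    least $k$ coordinates besides $X$ in order to improve on LMRD
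    codes, so they do not apply here.
  \item Determine the infimum of the admissible constants
    $\gamma(q,d)$ in Theorem~\ref{thm:main}. Is it bounded
    independently of $q$ and $d$?
  \item Find codes with a relative error exponentially small in $v$
    when $k$ is proportional to $v$. The convergence obtained from the
    proof of Theorem~\ref{thm:main} is much slower.
  \item Decide for which $v\leq3k$ the expansion \eqref{eq:second}
    holds. It fails for $(v,d;k)=(6,4;3)$, since
    $\smax_q(6,4;3)\leq(q^3+1)^2$ \cite{hkk15}. For $(7,4;3)$ it would
    follow from the existence of $q$-analogs of the Fano plane, which
    is open for every $q$ \cite{kurz26}.
  \end{enumerate}
\end{oprobs}

\end{document}
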